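# Global Morin normal forms of every order for periodic differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the operator $F(u)=u'+Tf(u)$ on periodic functions, for a polynomial $f$, and obtain global normal forms beyond the fold and the cusp. The main tool is a global version of Morin's theorem: a proper stable map of corank one, in a suitable compact setting, is smoothly equivalent to the normal form of its deepest singularity when that singularity accounts for the maximal number of pre-images and the strata of the image are contractible. For every generic $f$ of even degree and small $T$, we show that $F$ is globally a Morin normal form, whose order is read from the signs of the derivatives of $f$. Together with examples of odd degree, this realizes every order. For $f(x)=x^4-bx^2+cx$ the result is sharp. Every point has at most four pre-images if and only if $T^2b^3\le 9\pi^2/8$, and for $b>0$ in this range, apart from three values of $c$, the operator is a global swallowtail.

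## Introduction

Let $f$ be a monic real polynomial and $T>0$. Our subject is the equation
$$u'(t)+Tf(u(t))=g(t),\qquad t\in\mathbb S^1=\mathbb R/\mathbb Z,\tag{$*$}$$
in which $T$ is, up to rescaling, the period. Its left hand side defines an operator $F:B^1\to B^0$, where $(B^1,B^0)$ is either $(H^1,L^2)$ or $(C^1,C^0)$. We call $F$ a *global Morin map of order $k$* if smooth diffeomorphisms of the whole domain and target convert it into
$$(z,a_1,\dots,a_{k-1},x)\mapsto(z,a_1,\dots,a_{k-1},\,x^{k+1}+a_{k-1}x^{k-1}+\dots+a_1x),$$
with $z$ in a Banach space. Orders 1 to 4 are the fold, cusp, swallowtail and butterfly ([M]). Such a normal form describes the solutions of $(*)$, and all their bifurcations, for all $g$ at once.

The search for global normal forms began with the fold of Ambrosetti and Prodi ([AP], [BC]). Church, Dancer and Timourian ([CDT]) studied cusps for a cubic elliptic operator. For $(*)$, McKean and Scovel ([McKS]) proved that convex nonlinearities give global folds. Malta, Saldanha and Tomei ([MST]) proved that $x^3-x$ gives a global cusp, smoothly in $H^1$ and topologically in $C^1$. They also found numerically a quartic for which $(*)$ has six solutions, and the geometry of the quartic remained undetermined. Saldanha and Tomei ([ST]) leave the topology of the higher strata as an open question. Calanchi, Tomei and Zaccur ([CTZ]) observe that even the known characterizations of cusps ([CT]) are hard to verify. To our knowledge, no differential operator with a local nonlinearity has been shown to be a global Morin map of order three or more.

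We first reduce the problem to homotopy theory. Stratify the target by the list of multiplicities of the solutions. Theorem 2.1 says that a stable map is smoothly equivalent to its restriction over any open set which carries the homotopy type of every stratum. Applied to a neighbourhood of one point, it gives Theorem 2.2, a necessary and sufficient condition for being a global Morin map of any given order. Neither theorem uses the differential equation, and both give diffeomorphisms in Banach spaces. They are analogues, for maps, of the classification of Hilbert manifolds and pairs by homotopy type ([BK], [EE], [BST]). The proof does not use that classification. It combines engulfing in the sense of Stallings ([St]) with a variant of Klee's device of storing a map in spare coordinates ([K]).

To compute the homotopy type of the strata, we regard $g$ as a control and pass to a convex class of equations. Relaxation is classical in control theory ([J]), and rapid oscillation also underlies the contractibility results of [MST]. Here it has to preserve every periodic solution, with its multiplicity, and create no new one. This is Proposition 4.1.

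Theorem 5.1 treats short periods. If $f$ is generic of even degree and $f^{(k+1)}$ is its first derivative of constant sign, then $F$ is a global Morin map of order $k$. The theorem also covers a class of polynomials of odd degree. In particular, $x^{k+1}-x^{k-1}-kx$ gives order $k$ for every $k\ge2$ (Corollary 5.2). Only $T$ is small: there is no restriction on $u$ or $g$.

In Section 6 we treat quartics for all periods. Lins Neto ([L]) showed that a quartic equation with periodic coefficients can have any number of periodic solutions. Calanchi and Ruf ([CR]) bounded that number by the degree when the degree is odd and the intermediate coefficients are small. Theorem 6.2 gives the optimal lower bound on the second derivative of a time dependent monic quartic which guarantees at most four solutions. It rests on an isoperimetric inequality, proved along the lines of Schmidt's argument for the circle ([S]). Theorem 6.3 then determines exactly which quartics give global swallowtails.

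We do not classify all polynomials of odd degree, nor the quartics beyond the threshold.

## 1. Stable families and their strata

Let $E$ be a Hilbert space with orthonormal basis $e_1,e_2,\dots$, and let $\Pi_n$ be the projection onto $E_n=\langle e_1,\dots,e_n\rangle$. Let $B$ be a Banach space which contains every $e_n$ and is compactly included in $E$. Topological notions refer to $E$ unless we say otherwise.

A *family* is a real analytic function $P$ on an open subset of $E\times\mathbb R$ such that the roots of each $P(g,\cdot)$ have finite multiplicity and the projection $\pi:X=P^{-1}(0)\to E$ is proper. If the roots are $x_1<\dots<x_r$, with multiplicities $m_i$, the *pattern* of $g$ is the possibly empty list $\omega=(m_1,\dots,m_r)$. Put $|\omega|=\sum m_i$, and call $p=\sum(m_i-1)$ the *codimension*. The *stratum* $Y_\omega$ consists of the points of pattern $\omega$, and $Y^p$ is the union of the strata of codimension $p$.

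The family is *stable* if, at every $g$, the $p$ functionals
$$\dot g\mapsto\partial_x^jD_gP(g,x_i)\,\dot g,\qquad 0\le j\le m_i-2,\tag{1}$$
are independent. We assume this in Sections 1 and 2. Then $X$ and $X\cap(B\times\mathbb R)$ are manifolds. For an open set $O\subset E$, let $\pi_O$ be the restriction of $\pi$ over $O\cap B$, with the smooth structures given by $B$.

**Lemma 1.1:** *Near a point $g_0$ of pattern $\omega$ and codimension $p$, the set $X$ is the disjoint union of the zero sets of polynomials*
$$(x-c_i(g))^{m_i}+\sum_{j\le m_i-2}a_{ij}(g)(x-c_i(g))^j,$$
*where $c_i$ and $a_{ij}$ are analytic and $a=(a_{ij})$ is a submersion to $\mathbb R^p$ with $a(g_0)=0$. Locally $Y_\omega=a^{-1}(0)$, and all other nearby points have smaller codimension. The parity of $|\omega|$ is constant on $E$.*

**Proof:** Properness and the Weierstrass preparation theorem give the polynomials. At $g_0$, the functionals (1) and the $Da_{ij}$ differ by an invertible triangular matrix. If some $a_{ij}(g)\neq0$, the $i$-th polynomial is not a pure power, so its real roots contribute at most $m_i-2$ to the codimension. Non-real roots come in pairs. ∎

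The *standard family* is $x^{k+1}+\sum_{j<k}\langle g,e_{j+1}\rangle x^j$. It is stable by Hermite interpolation. Solving for the constant term shows that its $\pi_E$ is a global Morin map of order $k$. Its patterns are all those with $|\omega|\le k+1$ and $|\omega|\equiv k+1 \pmod 2$.

Its strata are contractible. Indeed, a monic polynomial of pattern $\omega$ is $h\prod(x-x_i)^{m_i}$ with $h$ monic and positive, these data range over a convex set, and a translation removes the coefficient of $x^k$. The strata remain contractible when the $k$ coefficients are restricted to an open cube centred at the origin, because rescaling $x$ shrinks any compact set into the cube and maps the cube into itself.

A smooth vector field $V$ is *liftable* if it is tangent to all strata and there is a smooth field $\tilde V$ on $X$ with $D\pi\,\tilde V=V\circ\pi$. Liftable fields form a module over the smooth functions. We call $V$ *admissible* if it is liftable, bounded on $E$, and takes values in some $E_n$. Then $V$ is complete, and so is $\tilde V$, by properness. An *admissible diffeomorphism* is a finite composition of time one maps of admissible fields. It differs from the identity by a smooth map into some $E_n$. Hence it and its lift restrict to diffeomorphisms of $B$ and of $X\cap(B\times\mathbb R)$.

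**Lemma 1.2:** *Let $L\subset E$ be compact. There are liftable fields*
$$V_e(g)=\phi(g)e-\Lambda(g)e,\qquad e\in E,$$
*where $\phi$ is a smooth function equal to 1 near $L$, the smooth map $\Lambda$ takes values in the operators from $E$ to a fixed $E_n$, and both are bounded with bounded derivative. If $L\subset Y^p$, we may require that $V_e(g)=e$ whenever $g\in L$ and $e$ is tangent to $Y^p$ at $g$. Any compact subset of a stratum can be deformed, within the stratum, into some $E_N$.*

**Proof:** Near $g_0\in L$, choose a smooth right inverse $I(g)$ of $Da(g)$ with values in some $E_n$. The field $V=e-I\,Da\,e$ preserves $a$, and it lifts to the $i$-th piece of $X$ with $x$-component $Dc_i\,V$. Glue finitely many of these fields by a partition of unity near $L$. If $L\subset Y^p$, then $Da\,e=0$ for tangent vectors, in each chart used.

For the last statement, flow from $g\in L$ for unit time along $V_e$, with $e=\Pi_Ng-g$ and $N$ large. ∎

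## 2. Engulfing and the global Morin theorem

Two maps are *equivalent* if they differ by smooth diffeomorphisms of domain and target. We use the facts that metrizable Hilbert manifolds are absolute neighbourhood retracts, and that weak homotopy equivalences between them are homotopy equivalences ([P]).

**Theorem 2.1:** *Let $P$ be a stable family and $O\subset E$ an open set. If every inclusion $O\cap Y_\omega\subset Y_\omega$ is a homotopy equivalence, then $\pi_O$ and $\pi_E$ are equivalent.*

**Proof:** Let $K\subset L$ be compact subsets of $E$, with $K\subset O$. We first push $L$ into $O$ by a map which need not be injective, and then replace that map by a diffeomorphism.

*There are admissible fields $V_1,\dots,V_m$ and a continuous $\theta:L\to\mathbb R^m$, zero on $K$, such that $\Phi(\theta(g),g)\in O$ for all $g\in L$. Here $\Phi(\theta,\cdot)=\exp(\theta_mV_m)\circ\dots\circ\exp(\theta_1V_1)$.*

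Let $L_p$ be the set of points of $L$ of codimension at least $p$. By Lemma 1.1 it is compact, and empty for large $p$. Suppose that a map $r(g)=\Phi(\theta(g),g)$ of the stated form takes $L_{p+1}$ into $O$. We add flows so as to take $L_p$ into $O$.

The compact set $\{g\in L_p: r(g)\notin O\}$ is disjoint from $L_{p+1}\cup K$. Let $D$ be a compact neighbourhood of it in $L_p$, still disjoint from $L_{p+1}\cup K$, and let $A$ be the frontier of $D$ in $L_p$. Then $r(D)\subset Y^p$ and $r(A)\subset O\cap Y^p$.

For $M=O\cap Y^p$ or $M=Y^p$, the restriction $\operatorname{Map}(D,M)\to\operatorname{Map}(A,M)$ is a Serre fibration, by Borsuk's homotopy extension theorem. The inclusion of the first $M$ in the second induces equivalences of total spaces and of bases, hence of the fibres over $r|_A$. So there is a homotopy $h_t:D\to Y^p$, stationary on $A$, from $r$ to a map into $O$. After mollifying in $t$ and retracting a tubular neighbourhood onto $Y^p$, we may assume that $e(t,g)=\partial_th_t(g)$ exists and is continuous.

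Apply Lemma 1.2 to the image of the homotopy. Then $z(t)=h_t(g)$ solves $z'=V_{e(t,g)}(z)$. By Gronwall's inequality, replacing $e$ by $\Pi_Ne$ changes $z(1)$ uniformly little for large $N$. The new endpoint is in turn uniformly approximated, for large $n$, by applying to $r(g)$ successively the maps
$$\exp\big(n^{-1}\langle e(i/n,g),e_j\rangle V_{e_j}\big),\qquad i=1,\dots,n,\quad j=1,\dots,N,$$
in lexicographic order. This product therefore takes $r(g)$ into $O$ for all $g\in D$. Its times vanish on $A$. Extend them by zero to $L_p\cup K$, and then continuously to $L$. Descending induction on $p$ proves the claim. □

*There is an admissible diffeomorphism $h$ with $h(L)\subset O$ which fixes $K$ pointwise, and whose lift fixes $\pi^{-1}(K)$ pointwise.*

By approximation, we may take $\theta$ smooth and bounded on $E$, and still zero on $K$. Choose $\eta>0$ so that $\Phi(\theta',g')\in O$ whenever $g\in L$, $\|g'-g\|\le\eta$ and $\max_j|\theta'_j-\theta_j(g)|\le4\eta$. Take the fields $V_e$ of Lemma 1.2 for $L$, and set
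$$V_0=\sigma\sum_{j=1}^m\theta_jV_{e_{N+j}},\qquad \ell_j(g)=\sigma^{-1}\langle g,e_{N+j}\rangle .$$

The field $V_0$ is admissible, and is $O(\sigma)$ uniformly in $N$. Fix $\sigma>0$ so small that, for unit time, its trajectory from any $g\in L$ stays where $\phi=1$, moves by at most $\eta$, and changes each $\theta_j$ by at most $\eta$. Then fix $N$ so large that $|\ell_j|\le\eta$ on $L$, and that $\Lambda,V_1,\dots,V_m$ take values in $E_N$. Along these trajectories $\ell_j'=\theta_j$. Hence $g'=\exp(V_0)g$ satisfies
$$|\ell_j(g')-\theta_j(g)|\le2\eta .$$

Let $\chi$ be a bounded smooth function which vanishes on $[-\eta,\eta]$ and satisfies $|\chi(s)-s|\le2\eta$ for all the values $s=\ell_j(g')$ that occur. The fields $\chi(\ell_j)V_j$ are admissible and preserve every $\ell_i$. Therefore
$$h=\exp(\chi(\ell_m)V_m)\circ\dots\circ\exp(\chi(\ell_1)V_1)\circ\exp(V_0)$$
takes $g\in L$ to $\Phi(\theta',g')$ with $\theta'_j=\chi(\ell_j(g'))$, and this point lies in $O$. All the coefficients $\theta_j$ and $\chi(\ell_j)$ vanish on $K$. □

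We now exhaust $B$. Let $M_i$ be the closure in $E$ of the ball of radius $i$ in $B$. Let $K_i$ be the set of points of $M_i$ at distance at least $1/i$ from $E\setminus O$. These sets are compact.

Start from $C_0=\emptyset$ and $H_0=\mathrm{id}$. Given a compact $C_i\subset O$ and an admissible $H_i$, apply the last claim to $K=C_i$ and $L=C_i\cup H_i^{-1}(M_{i+1})$. Put
$$H_{i+1}=H_i\circ h^{-1},\qquad C_{i+1}=K_{i+1}\cup h(L).$$
Then $C_i\subset C_{i+1}\subset O$ and $H_{i+1}(C_{i+1})\supset M_{i+1}$. Also $H_{i+1}=H_i$ on $C_i$, and their lifts agree over $C_i$.

Every point of $O\cap B$ has a neighbourhood in $B$ contained in some $K_i$. So the $H_i$ stabilize locally, and their limit is a bijective local diffeomorphism $O\cap B\to B$. The lifts stabilize in the same way, to a diffeomorphism covering it. ∎

**Theorem 2.2:** *For a stable family, $\pi_E$ is a global Morin map of order $k$ if and only if*

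*(a) every pattern satisfies $|\omega|\le k+1$, and the pattern $(k+1)$ occurs;*

*(b) every non-empty stratum is contractible.*

**Proof:** Assume (a) and (b). Take $g_0$ of pattern $(k+1)$, and let $a$ be as in Lemma 1.1. Renumber the basis so that $Da(g_0)$ is invertible on $E_k\cong\mathbb R^k$. The map $g\mapsto a(g)+g-\Pi_kg$ takes a neighbourhood $O$ of $g_0$ diffeomorphically onto a product $O'$ of a cube in $E_k$ and a ball in $E_k^\perp$. It preserves $B$. Together with $x\mapsto x-c_1(g)$, it identifies $\pi_O$ with the standard family over $O'$.

By (a) and parity, every pattern of $P$ is a pattern of the standard family. Thus the non-empty strata of $P$ meet $O$, those of the standard family meet $O'$, and all these strata and intersections are contractible. Apply Theorem 2.1 to both families.

Conversely, an equivalence with the standard family preserves multiplicities, since these determine and are determined by the orders of the singularities. The space of standard polynomials with two marked roots $x<x'$ is connected. So the equivalence either always preserves or always reverses the order of the roots. Hence (a) and (b) hold over $B$, and they follow over $E$ from the last statement of Lemma 1.2. ∎

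## 3. Periodic solutions

From now on $f$ is monic of degree $d\ge3$, and $0<T\le1$. We take $B=B^0$ and $E=H^{-1/4}(\mathbb S^1)$, with the normalized trigonometric basis.

Each $g\in E$ is $G'+c$, with $c$ constant and $G\in H^{3/4}\subset C^0$. The substitution $u=G+v$ turns $(*)$ into
$$v'=c-Tf(G+v).\tag{2}$$
So $(*)$ has a flow $U(t,x)$, continuous in $t$ and analytic in $(g,x)$. Differences of solutions, and derivatives of $U$ in $x$, are $C^1$ in $t$.

Let $\rho_g=U(1,\cdot)$ be the return map, and put $P(g,x)=x-\rho_g(x)$. For odd $d$, the map $\rho_g$ is defined and bounded on $\mathbb R$. For even $d$, either its domain is empty or it takes a half-line $(x_-,\infty)$ onto a half-line $(-\infty,x_+)$. In particular all roots have finite multiplicity. Evaluating (2) at the extrema of a periodic $v$ bounds $v$ in terms of $g$, so $\pi$ is proper. The map $u\mapsto(F(u),u(0))$ identifies $F$ with $\pi_E$.

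Brackets denote divided differences, and $C$ denotes positive constants depending only on $f$. Let $R=1+\max|x_i|$. The Hermite–Genocchi formula gives $|f[x_0,\dots,x_j]|\le CR^{d-j}$. For $d-j$ even it also gives
$$f[x_0,\dots,x_j]\ge R^{d-j}/C-C,\tag{3}$$
and the last term can be dropped if $f^{(j)}>0$.

Let $u_1\le\dots\le u_n$ be periodic solutions, with $n\ge3$, each repeated at most according to its multiplicity. Then $\int f[u_i,u_j]=0$ for $i\ne j$. Hence $w'=-Tf[u_1,u_n]w$ has a positive periodic solution, and $u_n-u_1=\delta w$ for a constant $\delta\ge0$. Put $R(t)=1+\max_i|u_i(t)|$.

**Lemma 3.1:** *We have $\int R^{d-2}w\le C\int w$, and $\int R^{d-1}\le C$ if $d$ is odd. If $\int w^{d-1}=1$, then $\delta\le C$ and $\int R^{d-j}w^{j-1}\le C$ for $2\le j\le d$.*

**Proof:** For odd $d$, apply (3) to $\int f[u_1,u_n]=0$. This bounds $\int R^{d-1}$, hence the oscillation of $\log w$, and the first inequality follows.

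For even $d$, apply (3) to $\int f[u_1,u_2,u_n]w=0$. If $\delta>0$, this identity is $\int(f[u_2,u_n]-f[u_1,u_2])=0$. If $\delta=0$, it says that $\rho_g''$ vanishes at the root.

Finally, $\delta w\le2R$ gives $\delta^{d-2}\int w^{d-1}\le C\int R^{d-2}w$, and we have $R^{d-j}w^{j-1}\le R^{d-2}w+w^{d-1}$. ∎

In the coordinate $y=(u-u_1)/w$, equation $(*)$ becomes
$$y'=-TQ_t(y),\qquad Q_t(y)=\frac{f(u_1+wy)-f(u_1)}{w}-f[u_1,u_n]\,y .\tag{4}$$
If $\int w^{d-1}=1$, the chosen solutions lie in $[0,C]$, and the coefficients of $Q_t$ are bounded in $L^1$ independently of $g$.

For any polynomial equation $y'=-TQ_t(y)$ with such a bound, Picard iteration shows that the flow is
$$y-T\int_0^tQ_s(y)\,ds+O(T^2)\tag{5}$$
for small $T$. This holds uniformly on bounded complex sets, and therefore also with derivatives in $y$.

For odd $d=k+1$, the next bound is essentially that of [CR].

**Proposition 3.2:** *If $k\ge2$, $f^{(k+1)}>0$ and $T$ is small, then every pattern satisfies $|\omega|\le k+1$.*

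**Proof:** Suppose that $n=k+2$, and normalize $w$ instead by $\int R^{d-k-1}w^k=1$. Then $\int w\le1$. As in Lemma 3.1, we get $\int R^{d-j}w^{j-1}\le C$ for $2\le j\le k+1$, and $\delta^{k-1}\le C\int R^{d-2}w\le C$.

Replace $Q_t$ by its Hermite interpolant at the $n$ solutions $y_i(t)\in[0,\delta]$. They remain periodic solutions, with at least the multiplicities listed. Write the interpolant in Newton form, beginning with the nodes $0$ and $\delta$. Its first two coefficients vanish, and the one of order $j\ge2$ is $w^{j-1}$ times a $j$-th divided difference of $f$. So all coefficients are bounded in $L^1$. By (3), the leading one has integral at least $1/C$.

By (5), the new return map has negative $(k+1)$-st derivative on $[0,C]$. This contradicts Rolle's theorem. ∎

**Lemma 3.3:** *If stability fails at $g$, then $g$ has codimension $p\ge2$, and there is a non-zero combination $\lambda$ of the functionals $h\mapsto h^{(j)}(x_i)$, $j\le m_i-2$, such that*
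$$\lambda\big(1/U_x(t,\cdot)\big)=\lambda\big(f'(U(t,\cdot))/U_x(t,\cdot)\big)=0\quad\text{for all }t.$$

**Proof:** We have $D_g\rho_g(x)\dot g=\rho_g'(x)\int\dot g(t)/U_x(t,x)\,dt$. A relation among the functionals (1) therefore gives the first identity, after absorbing $\rho_g'$ into $\lambda$. That identity is impossible for $p=1$. The second identity is its derivative in $t$. ∎

Call $f$ *good* if its real critical points are non-degenerate and have distinct values.

**Proposition 3.4:** *If $f$ is good, $k\ge2$, $f^{(k+1)}>0$ and $T$ is small, then $P$ is stable.*

**Proof:** Suppose that stability fails along a sequence $T\to0$. Use (4) for the full list of solutions, with $\int w^{d-1}=1$, and let $\Psi_t$ be its flow.

Write the functional of Lemma 3.3, in the coordinate $y$, as $\lambda(h)=\sum_{i<p}\alpha_ih[z_0,\dots,z_i]$ with $\sum\alpha_i^2=1$. Here the $z_i$ are the multiple roots, each listed one time fewer than its multiplicity, and $p\le k\le d-1$. Along a subsequence $\lambda$ tends to a functional $\lambda_*$ which does not vanish on the polynomials of degree less than $p$.

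Put $\lambda_t(h)=\lambda\big(h(\Psi_t)/\Psi_t'\big)$. By (5), $\lambda_t(y^i)\to\lambda_*(y^i)$ uniformly in $t$. Lemma 3.3 says that $\lambda_t(1)=0$ and
$$\sum_i\lambda_t(y^i)\,f^{(i+1)}(u_1)\,w^i/i!=0.\tag{6}$$
Let $j$ be the least integer with $\lambda_*(y^j)\ne0$. Then $1\le j\le d-2$.

*The functions $u_1$ are uniformly bounded, and $w\to1$ uniformly.* Fix a large $M$. At a time when $|u_1|=M(1+w)$, divide (6) by $u_1^{d-1}$. Among the terms with $\lambda_*$ in place of $\lambda_t$, the $j$-th dominates. So $(w/|u_1|)^j=o(1)$, and hence $w=o(1)$.

On each component of the open set $I=\{t:|u_1|>M(1+w)\}$, the function $f[u_1,u_n]$ does not vanish, so $w$ is strictly monotone. Thus $I\ne\mathbb S^1$, and $w=o(1)$ on the closure of $I$. Outside $I$, the variation of $\log w$ is $O\big(T\int(1+w)^{d-1}\big)=O(T)$. If $I$ were non-empty, $w$ would be $o(1)$ everywhere, against its normalization. So $I$ is empty, and the claim follows. □

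By (6), $u_1$ stays uniformly close to the finite zero set of the non-zero polynomial $a\mapsto\lambda_*(f'(a+\cdot))$. Since $u_1$ is continuous, a subsequence converges uniformly to a constant $a$. By (5), $(y-\Psi_1(y))/T$ then converges, with derivatives, to $f(a+y)-f(a)$. As $p\ge2$, this polynomial has either a real root of multiplicity at least three or two multiple real roots. So $f$ is not good. ∎

**Remark:** Goodness is necessary for $F$ to be a global Morin map. A degenerate critical point of $f$, viewed as a constant function, is a critical point of $F$ at which $D^2F=0$. Two critical points of $f$ with equal values give two critical pre-images of one point at which $DF$ has the same image. Neither is possible for a map equivalent to a Morin normal form.

## 4. Relaxed equations

Let $\mathcal K$ be the closed convex cone of polynomials of degree at most $d$ generated by the constants and the translates $f(a+x)$. A *relaxed equation* is $v'=-q_t(v)$, where $q:[0,1]\to\mathcal K$ is continuous and the coefficient of $x^d$ has integral $T$. Its roots and pattern are those of $x-\rho(x)$, where $\rho$ is its return map. Equation (2) is relaxed, also when $c$ depends continuously on $t$. It then still represents $g=G'+c$.

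We may concatenate finitely many paths in $\mathcal K$, reparametrizing each with speed zero at its ends. Inserting a zero path is a homotopy which does not change the return map.

Divide $f(a+x)-f(a)$ by $|f'(a)|$ and let $a\to\pm\infty$. This shows that $x\in\mathcal K$, and that $-x\in\mathcal K$ if $d$ is even. In the even case we may subtract the linear term and divide by $f''(a)$, so $x^2\in\mathcal K$ as well. Thus we may append contracting dilations to a relaxed equation. For even $d$ we may append any increasing affine map, and the maps $x/(1+\beta x)$ with $\beta\ge0$.

A continuous family $q^s$ of relaxed equations is *stable* if the following holds at each $s_0$. There are finitely many variations $\dot q^s$, continuous in $s$, such that $q^s\pm\dot q^s$ is relaxed for $s$ near $s_0$, and the functionals (1) at $q^{s_0}$ are independent on their span. Variations which are constant in $x$ are always allowed. They suffice in codimension at most one. They also suffice at an equation which, up to reparametrization and affine conjugation, represents a point where $P$ is stable.

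**Proposition 4.1:** *Assume that $P$ is stable and $\omega\neq\emptyset$. Let $q^s$, for $s$ in a closed finite dimensional ball, be a stable family of relaxed equations of pattern $\omega$, with roots continuous in $s$. Suppose that on the boundary $q^s=Tf(G^s+x)-c^s$, where $G^s\in C^1(\mathbb S^1)$ and $c^s\in C^0$ are continuous in $s$. Then the sphere $(G^s)'+c^s$ extends to a map from the ball into $Y_\omega$. If the ball is a point, the conclusion is that $Y_\omega\ne\emptyset$.*

**Proof:** Cut off finitely many variations to obtain relaxed equations $q^{s,\xi}$, affine in $\xi$, with $q^{s,0}=q^s$. Here $\xi$ ranges over a simplex with $0$ in its interior, and the functionals (1) are independent on the $\xi$-directions for every $s$. On the boundary sphere we use only variations which are constant in $x$. Extend $G^s$ over the ball.

*The family can be approximated by equations of the form (2).* Using a partition of unity in $(s,t)$ at each vertex of the simplex, approximate $q^{s,\xi}$ uniformly by
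$$\sum_{l=0}^m\theta_lf(a_l+x)-c.$$
Here $\theta_l\ge0$ and $c$ are continuous in $(s,t)$ and affine in $\xi$, while $a_0=G^s(t)$ and the other $a_l$ are constants. On the boundary we keep the exact representation, with $\theta_0=T$ and the other weights zero.

Take smooth 1-periodic functions $\chi_l\ge0$ of mean one, with disjoint supports. Take a smooth periodic partition of unity $\psi_l$ with $\psi_l=1$ on the support of $\chi_l$. For a large integer $N$, put
$$A=\sum\psi_l(Nt)a_l,\qquad\tau=\kappa\Big(N^{-1}+\sum\theta_l\chi_l(Nt)\Big),$$
with the constant $\kappa$ chosen so that $\int\tau=T$. A change of time brings $v'=c-\tau f(A+v)$ to the form (2). So this equation defines a point of $E$, continuous in $(s,\xi)$.

Attach a collar to the ball. Along it, first move $A$ linearly to $G^s$, and then $\tau$ linearly to $T$. On the new boundary we recover the given equations.

As $N\to\infty$, the coefficients stay bounded and their primitives converge uniformly, also on the collar. Refining the first approximation and then increasing $N$, we obtain flows which converge to those of $q^{s,\xi}$, uniformly on compact subsets of their domains. The convergence holds for complex $(\xi,x)$ near the real ones, so it includes derivatives. □

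*The prescribed roots can be restored.* Consider the equations $\partial_x^j(x-\rho(x))|_{x_i}=0$, $j<m_i$, in the unknowns $(\xi,x_1,\dots,x_r)$. For $q^{s,\xi}$ they hold at $\xi=0$ and the given roots, and their derivative there is onto. Restrict the increment of the unknowns to the orthogonal complement of its kernel. By the inverse function theorem, each sufficiently good approximation has a unique nearby solution. It is continuous in $s$, and has $\xi=0$ on the boundary. □

*Sufficiently good approximations have no other roots.* Otherwise, take a sequence of counterexamples with $s$ convergent. By parity each has at least three roots, counted with multiplicity, so Lemma 3.1 applies to its full list of solutions. Normalize $\int w^{d-1}=1$.

Let $u$ be the solution through the first prescribed root. Then $|f'(u)-f[u_1,u_n]|\le CR^{d-2}\delta w$, which is bounded in $L^1$. Hence $\log(w/U_x)$ has bounded oscillation, where $U_x$ is taken along $u$. In the original time, $U_x$ converges uniformly to a positive function. So $w$, and with it $u_n-u_1$, is uniformly bounded.

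All periodic solutions $v$ are therefore uniformly bounded, and their initial values accumulate only at roots of the limit equation. By Rolle's theorem, at most $m_i$ roots can approach a root of multiplicity $m_i$. This is a contradiction. ∎

We contract a sphere in $Y_\omega$ as follows. By Lemma 1.2 we may assume that it consists of trigonometric polynomials of bounded degree. Taking for $G$ the lowest periodic solution $u_1$, we represent it by
$$q_t(x)=T\big(f(u_1(t)+x)-f(u_1(t))\big).\tag{7}$$
It then suffices to deform these equations to a single one, through a stable relaxed family of pattern $\omega$.

**Proposition 4.2:** *If $P$ is stable, its non-empty strata with $|\omega|\le2$ are contractible.*

**Proof:** Let $\rho^\sigma$ be the return map of (7) with $\sigma u_1$ in place of $u_1$, for $0\le\sigma\le1$. It fixes $0$.

If $d$ is odd, then $\omega=(1)$ and $\rho^1(x)/x<1$ everywhere. Appending a contracting dilation preserves this inequality. Since $f'$ is bounded below, a strong enough dilation makes every $\rho^\sigma$ a contraction. Then let $\sigma$ go to $0$.

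Let $d$ be even. If $g\in Y_\emptyset$, then $\rho_g(x)<x$ on its domain. By comparison, subtracting a positive constant from $g$ keeps it in $Y_\emptyset$. This deforms any compact set into the half-space $\int g<T\min f$, which lies in $Y_\emptyset$.

It remains to treat $(2)$ and $(1,1)$. Write
$$\rho^\sigma(x)=\frac{\mu x}{1+xH(x)},\qquad\mu=(\rho^\sigma)'(0).$$
Let $v$ be the solution from $x$, and $w$ the derivative of the flow at $0$. Differentiating $w/v$ gives $H(x)=T\int w\,f[\sigma u_1,\sigma u_1,\sigma u_1+v]$. By (3), $H$ is bounded below, uniformly in $\sigma$ and over the sphere. Its domain contains $[0,\infty)$.

Append $x/(1+\beta x/\mu)$, followed by the dilation by $(1+\nu)/\mu$, with $\beta,\nu\ge0$. The roots are then $0$ together with the solutions of
$$x(H(x)+\beta)=\nu.\tag{8}$$
We start at $\sigma=1$, $\beta=0$, $\nu=\nu_0=\mu-1$. There $xH-\nu_0$ has a single simple zero $x_2\ge0$, and is positive to its right.

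Increase $\beta$, keeping $\nu=\nu_0+\beta x_2$. This adds $\beta(x-x_2)$ to $xH-\nu_0$, so it preserves the pattern. For large $\beta$ and every $\sigma$ we have $H+\beta>0$. The solutions of (8) then lie in a fixed bounded subinterval of $[0,\infty)$, on which the left hand side has positive derivative. So there is exactly one, and it is zero precisely when $\nu=0$. We may now let $\sigma$ go to $0$, and move $\nu$ to its maximum over the sphere. ∎

## 5. Normal forms of every order

Put $S_\lambda q(x)=\lambda^dq(x/\lambda)$, and measure polynomials by the largest absolute value of their coefficients. Call $f$ *star-shaped* if there is $\epsilon>0$ such that, for all $\lambda\in(0,1]$, the cone $\mathcal K$ contains the ball of radius $\epsilon(1-\lambda)$ around $S_\lambda f$.

**Theorem 5.1:** *Let $f$ be a good monic polynomial of degree $d$, and let $k\ge2$. Assume one of the following:*

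*(a) $d$ is even, each of $f'',\dots,f^{(k)}$ takes both signs, and $f^{(k+1)}>0$;*

*(b) $d=k+1$ is odd and $f$ is star-shaped.*

*Then, for all sufficiently small $T>0$, the operator $F$ is a global Morin map of order $k$, both from $H^1$ to $L^2$ and from $C^1$ to $C^0$.*

A generic monic polynomial of even degree is good, and all its derivatives have simple roots. Then either $f''>0$, and $F$ is a global fold ([MST], Theorem 4.2), or (a) holds for exactly one $k$. So the theorem classifies generic polynomials of even degree for short periods.

**Proof:** By Propositions 3.2 and 3.4, $P$ is stable and all patterns satisfy $|\omega|\le k+1$. By Theorem 2.2 and Proposition 4.2, we must show that $Y_\omega$ is non-empty and contractible when $n=|\omega|$ satisfies $3\le n\le k+1$ and $n\equiv d \pmod 2$.

Assume (a). Let $\mathcal C$ be the convex cone generated by the affine functions and the polynomials $f(a+wy)/w$, with $a\in\mathbb R$ and $w>0$. It has non-empty interior, because the translates of $f$ span the polynomials of degree at most $d$.

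Its closure contains $\pm y^j$ for $j\le k$, by induction on $j$. Indeed, subtract from $f(a+wy)$ its terms of degree less than $j$, divide by $w^j$, and let $w\to0$. The limit is $f^{(j)}(a)y^j/j!$, and both signs occur. So the interior of $\mathcal C$ is invariant under addition of polynomials of degree at most $k$.

Let $W$ range over the monic polynomials of degree $n$ with all roots in the interval $[0,C]$ given by Lemma 3.1.

*There is $q_W=Wh_W$ in the interior of $\mathcal C$, continuous in $W$, with $h_W>0$ on $\mathbb R$.* Fix an interior point $q_0$. Its leading coefficient and its $(k+1)$-st derivative are positive. Subtract its remainder modulo $W$. If $n=k+1$, the quotient by $W$ is a $(k+1)$-st divided difference of $q_0$, hence positive. If $n<k+1$, the quotient has even degree, and we add a large fixed multiple of $W$. □

By compactness, all the $q_W$ lie in the interior of a cone generated by the affine functions and finitely many $f_l=f(a_l+w_ly)/w_l$. After rescaling $q_W$, we may write it as $\sum\theta_lf_l+\alpha$, where $\alpha$ is affine, $\theta_l>0$, $\sum\theta_l=1$, and these data are continuous in $W$.

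For a suitable linear functional $\kappa$, and all small polynomials $r$ of degree less than $n$, the polynomial
$$q_{W,r}=(1-\kappa(r))q_W+r$$
has a representation of the same kind, affine in $r$. The functional $\kappa$ serves to keep $\sum\theta_l=1$.

Take a sphere in $Y_\omega$, written in the form (4) with $\int w^{d-1}=1$. At each point of it, let $W$ be the monic polynomial with the same roots and multiplicities. For $\sigma\in[0,1]$, concatenate the following equations, each for unit time:
$$y'=-T(1-\sigma)Q_t(y),\qquad y'=-T\sigma\theta_lf_l(y)\ \text{ for each }l,\qquad y'=-T\sigma\alpha(y).$$
Here $\theta_l$ and $\alpha$ represent $q_{W,r}$. Let $\rho_{\sigma,r}$ be the return map.

In the variable $v=wy$, or $v=w_ly$, each piece is a path in $\mathcal K$. The changes of variable at its ends are dilations. So $\rho_{\sigma,r}$ is the return map of a relaxed equation. At $\sigma=0$ that equation is (7), conjugated by a dilation and followed by pairs of cancelling dilations. These dilations can be introduced gradually.

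Put $P_{\sigma,r}=(y-\rho_{\sigma,r})/T$, and write $P_0$ for its value at $\sigma=0$.

*There is $M$, independent of $T$ and of the sphere, such that $P_{\sigma,r}$ has no root with $|y|\ge M$ and is positive at $M$.* Write the concatenation as $y'=-T\tilde Q(y)$, and let $\gamma\ge0$ be the leading coefficient of $\tilde Q$. The coefficient of $y^j$ in $Q_t$ is $O(R^{d-j}w^{j-1})$ for $j\ge2$. Young's inequality and Lemma 3.1 therefore give
$$\tilde Q(y)\ge\tfrac12\gamma y^d-\beta y^2\quad(|y|\ge1),\qquad\int\gamma\ge1/C,\quad\int\beta\le C .$$
By (5) and the ordering of solutions, a solution with $|y(0)|\ge M$ stays in $|y|\ge M-1$ while it exists, if $T$ is small. Since $(1/y)'=T\tilde Q/y^2$, the total change of $1/y$ is positive when $M$ is large. □

By (5), $P_{\sigma,r}=(1-\sigma)\int Q_t\,dt+\sigma q_{W,r}+T\mathcal E_\sigma$. The error $\mathcal E_\sigma$ is holomorphic and uniformly bounded for $(\sigma,r,y)$ in fixed complex neighbourhoods of their ranges. As $\mathcal E_\sigma-(1-\sigma)\mathcal E_0$ vanishes at $\sigma=0$, we obtain
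$$P_{\sigma,r}=(1-\sigma)P_0+\sigma\big(q_{W,r}+O(T)\big),\tag{9}$$
with a holomorphic error term.

Now $P_0/W>0$ on $[-M,M]$. The remainder modulo $W$ of the last parenthesis in (9) is $r+O(T)$. By the contraction principle, it vanishes for a unique small $r$, which is $O(T)$ and continuous in all parameters. For this $r$,
$$P_{\sigma,r}/W=(1-\sigma)P_0/W+\sigma\big(h_W+O(T)\big)>0\quad\text{on }[-M,M].$$
So the pattern remains $\omega$. The family is stable: we vary $r$ when $\sigma>0$, and use the stability of $P$ when $\sigma=0$.

At $\sigma=1$, the first piece with its dilations is a linear equation whose return map is the identity, and we scale it to zero. What remains depends only on $W$. The polynomials $W$ of pattern $\omega$ are parametrized by a convex set of roots, so we can contract the family. Each of these final equations also shows, by Proposition 4.1, that $Y_\omega\neq\emptyset$. This proves the theorem under (a).

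Assume (b). For $0<\lambda\le1$, and $r$ of degree less than $d$ with $|r|<\epsilon$, consider
$$q_t=T\,S_\lambda\big[(f+(1-\lambda)r)(u_1(t)+\cdot)-f(u_1(t))\big].$$
This equation is relaxed, because $f$ is star-shaped, $|S_\lambda r|\le|r|$, and $\mathcal K$ is invariant under translations. For $\lambda=1$ it is (7). In the variable $y=v/\lambda$ it reads $y'=-T\lambda^{d-1}\tilde Q(y)$, where $\tilde Q$ is the polynomial in brackets.

By Lemma 3.1, the coefficients of $\tilde Q$ are bounded in $L^1$. Moreover $\tilde Q(y)/y\ge\frac12y^{d-1}-\beta$ for $|y|\ge1$, with $\int\beta\le C$. The argument above, with $\log|y|$ in place of $1/y$, confines all roots to a fixed interval $(-M,M)$.

Let $\rho_{\lambda,r}$ be the return map in $y$, and put $P_{\lambda,r}=(y-\rho_{\lambda,r})/(T\lambda^{d-1})$. As for (9),
$$P_{\lambda,r}=P_1+(1-\lambda)\big(\bar r+O(T)\big),\qquad\bar r=\int r(u_1(t)+\cdot)\,dt .$$
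The map $r\mapsto\bar r$ is unipotent with bounded entries, so its inverse is bounded too.

Let $W$ be the monic polynomial with the roots of $P_1$. Take $\bar r=\eta W+r_0$ with $\deg r_0<n$, where $\eta=0$ if $n=d$, and $\eta$ is a small fixed positive number otherwise. As before, a continuous choice $r_0=O(T)$ makes $P_{\lambda,r}$ divisible by $W$. There are no other roots. For $n<d$ the quotient is $P_1/W+(1-\lambda)(\eta+O(T))>0$. For $n=d$ we have $P_{\lambda,r}^{(d)}=d!+O(T)>0$. Varying $r$ shows that the family is stable for $\lambda<1$.

As $\lambda\to0$, the paths $q_t$ converge to $Tx^d$, uniformly over the sphere. This is an interior point of $\mathcal K$, since $f$ is star-shaped. So all nearby continuous paths with leading coefficient $T$ are relaxed, and their roots are near $0$. In this affine Banach space of paths, $Tx^d$ has pattern $(d)$, and the map $a$ of Lemma 1.1 is a submersion there. Hence, in a suitable neighbourhood, the set of paths of pattern $\omega$ is non-empty and contractible. We finish the contraction in that set. ∎

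**Corollary 5.2:** *Let $k\ge2$ and $f(x)=x^{k+1}-x^{k-1}-kx$. For small $T$, the operator $F$ is a global Morin map of order $k$.*

**Proof:** By Descartes' rule, $f'$ has exactly one positive root, which is simple, and $f$ is negative there. If $d=k+1$ is even, then $f'<0$ on $(-\infty,0]$. If $d$ is odd, then $f$ is an odd function. In both cases $f$ is good. For even $d$, condition (a) is immediate.

Let $d$ be odd, and put $s^{-2}=d(d-1)$, so that $f=(1-s^2\partial_x^2)x^d-kx$. Convolution with $e^{-|a|/s}/(2s)$ inverts $1-s^2\partial_x^2$ on polynomials, so it takes $f$ to $x^d-kx$. This density is everywhere positive and the translates of $f$ span, so $x^d-kx$ is interior to $\mathcal K$. Since $x\in\mathcal K$, so is $x^d$. Finally,
$$S_\lambda f=\lambda^2f+(1-\lambda^2)x^d+k(\lambda^2-\lambda^{d-1})x,$$
which shows that $f$ is star-shaped. ∎

## 6. The quartic

Up to translations in $u$ and $g$, a monic quartic is $f(x)=x^4-bx^2+cx$. Rescaling $u$ replaces $(T,b,c)$ by $(1,T^{2/3}b,Tc)$, so we take $T=1$ in the proofs. Put $b_*=(9\pi^2/8)^{1/3}$.

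For $b>0$, let $\mathcal Q$ be the convex set of equations $v'=-q_t(v)$, where $q_t$ is a continuous path of monic quartics with $q_t''\ge-2b$. Thus
$$q_t(x)=(x-e(t))^4-\tilde b(t)(x-e(t))^2+\text{an affine function},\qquad\tilde b\le b .$$
All these equations are relaxed. We study the intersections of the graph of the return map $\rho$ with arbitrary lines, counted with multiplicity. A line with two or more intersections has positive slope. It therefore lies above the graph near both ends of the domain, and the number of intersections is even.

**Lemma 6.1:** *Let $0<b\le b_*$ and $q\in\mathcal Q$. If the graph of $\rho$ has the same tangent line at $x_1<x_2$, then $\rho''<0$ at both points. If $\rho''(x_1)=\rho'''(x_1)=0$, then $\rho''''(x_1)<0$.*

**Proof:** We set $\delta=1$ in the first case and $\delta=0$ in the second. In both we construct functions $m$, $w>0$ and $\zeta$, with $1+\delta\zeta>0$, such that
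$$\zeta(0)=\zeta(1),\qquad\int mw^2=0,\qquad\frac{\zeta'}{1+\delta\zeta}\ge w\big(6m^2-2\delta mw+\tfrac12\delta w^2-b\big),\tag{10}$$
and such that the derivative in question at $x_1$ is a negative multiple of
$$J=\int w^3(1+\delta\zeta)-4mw^2\zeta .$$

In the first case, let $v_1,v_2$ be the solutions from $x_1,x_2$. Put $w=v_2-v_1$ and $m=(v_1+v_2)/2-e$. Let $1+\zeta$ be any positive multiple of $U_x(t,x_1)/w$, where $U$ is the flow. Then
$$\frac{\zeta'}{1+\zeta}=w\,q[v_1,v_1,v_2]=w\big(6m^2-2mw+\tfrac12w^2-\tilde b\big).$$
The equalities $\rho'(x_1)=\rho[x_1,x_2]=\rho'(x_2)$ give the other two conditions in (10), since $q'(v_1)+q'(v_2)-2q[v_1,v_2]=4mw^2$. Also $\frac12q''(v_1)=q[v_1,v_1,v_2]-w(4m-w)$. Hence $\rho''(x_1)=-\rho'(x_1)\int q''(v_1)U_x$ is a negative multiple of
$$\int\zeta'+(w^3-4mw^2)(1+\zeta)=J.$$
The point $x_2$ is treated by the symmetry $v(t)\mapsto-v(1-t)$ of $\mathcal Q$.

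In the second case, put $w=U_x$, $m=U-e$ and $\zeta=-U_{xx}/(2U_x)$ plus any constant, all at $x_1$. Then $\zeta'=w(6m^2-\tilde b)$. The Schwarzian derivative of $\rho$ is $-24\int(U-e)U_x^2$. Its vanishing at $x_1$, together with that of $\rho''$, gives (10). Its derivative at $x_1$ is $\rho''''/\rho'=-24J$.

*We have $J>0$.* This is clear if $\zeta$ is constant, so assume that it is not. For $\kappa>0$, consider the compact plane region
$$\mathcal R=\Big\{(\zeta,\mu):\ \mu\ge0,\ \ (\zeta-\tfrac14\delta\mu)^2\le\tfrac32\mu\big(1+\tfrac38\delta\mu-\mu^3/\kappa^3\big)\Big\}.$$
As $\kappa$ goes from $0$ to $\infty$, its projection on the $\zeta$-axis grows continuously from $\{0\}$ to $\mathbb R$. Using the free constant in the definition of $\zeta$, choose $\kappa$ so that this projection is exactly the range of $\zeta(t)$.

For $(\zeta(t),\mu)\in\mathcal R$ with $\mu>0$, use (10) and minimize over $m$:
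$$\begin{aligned}w^3(1+\delta\zeta)-4mw^2\zeta+\frac{\mu\zeta'}{1+\delta\zeta}&\ge\Big(1+\frac{\delta(\zeta+\mu)}3-\frac{2\zeta^2}{3\mu}\Big)w^3-b\mu w\\&\ge(\mu w/\kappa)^3-b\mu w\ \ge\ -2(b\kappa/3)^{3/2}.\end{aligned}\tag{11}$$
The middle inequality is the definition of $\mathcal R$. The inequality between the first and last members holds strictly for $(\zeta,\mu)$ at or near $(0,0)$.

Identify $t=0$ with $t=1$, and cut the circle at a maximum and a minimum of $\zeta$. On the arc from the maximum to the minimum, take for $\mu$ the largest value with $(\zeta,\mu)\in\mathcal R$. On the other arc take the smallest, which tends to $0$ as $\zeta\to0$. Integrating (11) gives
$$J>\iint_{\mathcal R}\frac{d\zeta\,d\mu}{1+\delta\zeta}-2(b\kappa/3)^{3/2}.$$

For fixed $\mu$, the mean of $1/(1+\delta\zeta)$ over the section of $\mathcal R$ is at least $1/(1+\delta\mu/4)$, by convexity. Substituting $z^2=\mu^3/\big(\kappa^3(1+\frac38\delta\mu)\big)$, we get
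$$\iint_{\mathcal R}\frac{d\zeta\,d\mu}{1+\delta\zeta}\ \ge\ 2\sqrt{\tfrac23}\,\kappa^{3/2}\int_0^1\Big(\frac{1+3\delta\mu/8}{1+\delta\mu/4}\Big)^2\sqrt{1-z^2}\,dz\ \ge\ \frac{\pi}{\sqrt6}\,\kappa^{3/2}.$$
Since $2(b_*/3)^{3/2}=\pi/\sqrt6$, it follows that $J>0$. ∎

**Theorem 6.2:** *Let $q_t$ be a continuous path of monic quartics with $q_t''\ge-2b$. If $T^2b^3\le9\pi^2/8$, then $v'+Tq_t(v)=0$ has at most four solutions with $v(0)=v(1)$, counted with multiplicity. If $T^2b^3>9\pi^2/8$, then for every $c$ there is a smooth $g$ for which $(*)$, with $f=x^4-bx^2+cx$, has at least six periodic solutions.*

**Proof:** For the first statement we may assume $0<b\le b_*$. We prove that no line meets the graph of $\rho$ more than four times.

*The tangent at a zero of $\rho''$ meets the graph exactly four times.* Subtract the solution through that point. Then the point is $0$, and
$$q_t=x^4+a_3x^3+a_2x^2+a_1x,\qquad\rho''(0)=-2\rho'(0)\int a_2w,\qquad w=e^{-\int_0^ta_1}.\tag{12}$$
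Multiply $a_2$ and $a_3$ by $\lambda\in[0,1]$. The equation stays in $\mathcal Q$, and $\rho''(0)$ stays zero. The intersections with the tangent are the solutions with $y(0)=y(1)$ in the variable $y=v/w$, and these are uniformly bounded.

By Lemma 6.1, the intersection at $0$ has multiplicity three or four, and all others are simple. When a quadruple root at $0$ splits, three of the four roots remain at $0$, so the fourth is real. The total is therefore independent of $\lambda$. At $\lambda=0$ the equation is $y'=-w^3y^4$, and the total is four. □

Suppose that a line $\ell$ has at least six intersections. By the claim, all of them are simple or double. If two or more are double, they are all local maxima of $\rho-\ell$, by Lemma 6.1. So, after a small vertical translation of $\ell$, there are points $z_1<\dots<z_5$ at which $\rho-\ell$ has signs $+,-,+,-,+$.

Suppose that the minimum of $\rho-\ell$ on $[z_1,z_3]$ is at least its minimum on $[z_3,z_5]$. The other case is the mirror image. Lower $\ell$ until the first minimum is zero. It is then tangent at a point $y\in(z_1,z_3)$ with $\rho''(y)\ge0$.

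Now move the point of tangency to the left for as long as $\rho''(y)>0$. On $[z_3,z_5]$ the line descends, so $\rho-\ell$ stays positive at $z_3$ and $z_5$. Its minimum on that interval is never zero, by Lemma 6.1, so it stays negative. Since $\rho$ is not convex up to either end of its domain, $y$ reaches a zero of $\rho''$. The tangent there has at least five intersections, which contradicts the claim.

For the second statement, let $b_*<b'<b$. Parametrize $t\in(0,1)$ by $\phi\in(0,\pi)$, with $dt=\frac2\pi\sin^2\phi\,d\phi$, and put
$$w=\sin^{-2/3}\phi,\qquad m=\sqrt{b'/18}\,\cot\phi,\qquad\zeta=\frac{2b'}\pi\cos\phi\,\sin^{1/3}\phi .$$
Then $\zeta'=w(6m^2-b')$, the function $\zeta$ vanishes at both ends, and
$$\int w^3-4mw^2\zeta=2\big(1-(b'/b_*)^{3/2}\big)<0 .$$
The functions $w^3$, $mw^2$ and $m^2w$ are integrable.

Restrict $m$ and $w$ to $[\epsilon,1-\epsilon]$ and rescale time. By symmetry, $\int mw^2=0$ and $w(0)=w(1)$. The number $\tilde b=6\int m^2w/\int w$ tends to $b'$ as $\epsilon\to0$. So, for small $\epsilon$,
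$$q_t=x^4+4mx^3+(6m^2-\tilde b)x^2-(w'/w)x$$
lies in $\mathcal Q$ and has $J<0$. By the formulas in the proof of Lemma 6.1, its return map is $x+\gamma x^4+\cdots$ with $\gamma>0$.

Append $x/(1+\beta x)$ with small $\beta>0$, and then a much smaller positive translation. Now $\rho(x)-x$ has signs $+,-,+,-,+$ at five points. The approximation step of Proposition 4.1, which does not use stability, gives $g\in E$ with the same property. By density we may take $g$ smooth. Since $\rho_g(x)<x$ near both ends of its domain, there are at least six periodic solutions. ∎

**Theorem 6.3:** *For $f(x)=x^4-bx^2+cx$, the operator $F$ is a global swallowtail if and only if*
$$0<T^2b^3\le\frac{9\pi^2}8,\qquad c\ne0,\qquad27c^2\ne8b^3 .$$

**Proof:** If $b\le0$, then $f$ is strictly convex and $(*)$ has at most two solutions. For $b>0$, the two conditions on $c$ say that $f$ is good. So necessity follows from Theorem 6.2 and the remark in Section 3. Assume now the three conditions. By Theorem 6.2, every pattern has $|\omega|\le4$.

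*The family $P$ is stable.* Otherwise, take $\lambda$ from Lemma 3.3. The non-zero functionals $\lambda_t(h)=\lambda(h(U)/U_x)$ then annihilate $1$ and $f'$ for all $t$.

Suppose that there is one multiple solution $u$, of multiplicity three or four. Then $\lambda_t(h)=\alpha h'(u)+\beta h''(u)$, where $\beta(t)$ vanishes either identically or nowhere. In the first case $f''(u)\equiv0$. So $u$ is constant and, since $\int f'(u)=0$, it is a degenerate critical point of $f$. In the second case $f''(u)$ never vanishes, because $f''$ and $f'''$ have no common root. This contradicts $\rho_g''(u(0))=0$.

Suppose instead that there are two double solutions $u_1<u_2$. Then $f'(u_1)\equiv f'(u_2)$. With $w=u_2-u_1$ and $m=(u_1+u_2)/2$, this reads $12m^2+w^2=2b$, and it gives $w'/w=8m^3-c$. By (10), $m$ vanishes at some time. There $w$ is maximal, so $c=0$. □

By Theorem 2.2 and Proposition 4.2, it remains to treat the patterns with $|\omega|=4$.

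*The stratum $Y_{(4)}$ is non-empty and contractible.* Write (7) in the form (12). The root $0$ is quadruple when $\int a_1=\int a_2w=\int a_3w^2=0$. Scale $(a_2,a_3)$ to zero, and then $a_1$. These conditions persist, and by Theorem 6.2 the pattern remains $(4)$. After the initial instant, all lower coefficients can be varied freely within $\mathcal Q$, so the family is stable. It ends at $v'=-v^4$. Proposition 4.1 gives both assertions. □

For the other patterns, call a *window* the closure $[i_1,i_2]$ of a component of $\{\rho''>0\}$. It is a compact subinterval of the domain. By Lemma 6.1, its endpoints are simple zeros of $\rho''$, so it varies continuously with the equation.

For $y$ in a window, let $\ell_y$ be the tangent at $y$, and put
$$H_1(y)=\max_{x\le y}(\rho-\ell_y),\qquad H_2(y)=\max_{x\ge y}(\rho-\ell_y).$$
Since $\partial_y\ell_y(x)=\rho''(y)(x-y)$, the function $H_1$ is strictly increasing and $H_2$ is strictly decreasing. The tangent at $i_1$ has its fourth intersection on the right, so $H_1(i_1)=0$. Likewise $H_2(i_2)=0$. Hence the lines
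$$\ell_y+\theta,\qquad y\in[i_1,i_2],\quad0\le\theta\le\min(H_1(y),H_2(y)),$$
form a curvilinear triangle. Rescaling $y$ and $\theta$ identifies it with a fixed triangle, continuously in the equation.

As no line has more than four intersections, the patterns on the faces of the triangle are as follows:

- $(1,1,1,1)$ in the interior;
- $(1,2,1)$ on the base, and $(2,1,1)$ and $(1,1,2)$ on the two sides;
- $(3,1)$ and $(1,3)$ at the ends of the base, and $(2,2)$ at the apex.

Conversely, let $\ell$ have four intersections $x_1\le\dots\le x_4$, not all equal. Then $\rho-\ell$ has a unique minimum point $y$ on $[x_2,x_3]$. This point lies in a window, and $\ell$ lies in its triangle.

Take a sphere in $Y_\omega$, where $|\omega|=4$ and $\omega\ne(4)$. The diagonal selects a window at each point of the sphere, continuously. Gradually subtract the solution through its midpoint, reaching the form (12) with $\int a_2w<0$. Move $(a_2,a_3)$ linearly to $(-b,0)$, and then $a_1$ to zero. These equations lie in $\mathcal Q$ and satisfy $\rho''(0)>0$, so the window persists.

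Throughout, let $\ell$ be the line with the same position in the triangle as the diagonal had initially, and append the affine map $\ell^{-1}$. This gives relaxed equations of pattern $\omega$. The family is stable, because moving $\ell$ unfolds every pattern of codimension at most two. At the end the equation in $\mathcal Q$ is the same over the whole sphere, and we contract the lines within their face of the triangle. By Proposition 4.1, $Y_\omega$ is contractible. ∎
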